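\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}

\title{Tight single-change covering designs of every strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every strength $t\ge2$ and block size $k>t$, we determine all sufficiently large orders $v$ for which a tight single-change covering design exists. We do the same for circular designs, for any index, and for any fixed number of changes between consecutive blocks. For the other large orders we determine, up to a constant factor or a bounded error, how far a shortest covering exceeds the counting bound. For single-change coverings of strength at most $3$ we find the exact minimum length.
\end{abstract}

\begin{keyword}
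single-change covering design \sep tight design \sep radius sequence \sep hypergraph decomposition \sep absorption
\MSC[2020] 05B40 \sep 05B30 \sep 05C65
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

We use a general form of the definition of Wallis, Yucas and Zhang~\cite{wyz} and Preece et al.~\cite{tsccd95}. Fix integers $k>t\ge2$, $1\le m<k$ and $\lambda\ge1$. A \emph{tight $m$-change covering design} of \emph{strength} $t$ and \emph{index} $\lambda$ is a sequence $B_1,\dots,B_b$ of $k$-subsets of $V=\{1,\dots,v\}$, called blocks, such that
\begin{enumerate}
\item[(i)] consecutive blocks share exactly $s=k-m$ elements; and
\item[(ii)] every $t$-subset of $V$ has exactly $\lambda$ \emph{runs}, a run being a maximal interval of blocks that contain it.
\end{enumerate}
The case $t=2$, $m=\lambda=1$ is the usual $\mathrm{tsccd}(v,k)$. A sequence satisfying (i) is an \emph{$m$-change sequence}. Sequences are linear unless we call them \emph{circular}. In a circular sequence $B_b$ and $B_1$ are also consecutive, and a set lying in every block is given no runs. An $m$-change sequence is \emph{straight} if there is a word $x_1x_2\cdots$, cyclic in the circular case, with
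\[
B_j=\{x_{(j-1)m+1},\dots,x_{(j-1)m+k}\}\quad\text{for all }j.
\]

Counting runs gives necessary conditions. Let $K(B)$ be the indicator vector of the $t$-subsets of a set $B$. The number of runs of each $t$-set in a sequence $W$ is recorded by the \emph{run vector}
\begin{equation}
r(W)=\sum_j K(B_j)-\sum_j K(B_j\cap B_{j+1}),
\label{eq:r}
\end{equation}
where the second sum is over consecutive pairs. For $0\le i<t$ put $\kappa_i=\binom{k-i}{t-i}$, and put $\sigma_i=\binom{s-i}{t-i}$ if $s\ge t$ and $\sigma_i=0$ otherwise. Let
\[
d_0=\kappa_0-\sigma_0,\qquad d_i=\gcd(\kappa_i,\sigma_i)\quad(1\le i<t).
\]
Summing \eqref{eq:r} over all $t$-sets shows that the number of blocks of a tight design is
\begin{equation}
b^*=\frac{\lambda\binom vt-\binom kt}{d_0}+1\quad\text{(linear)},
\qquad
b^*=\frac{\lambda\binom vt}{d_0}\quad\text{(circular)}.
\label{eq:b}
\end{equation}
Summing over the $t$-sets that contain a given $i$-set shows that
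\begin{equation}
d_i\ \Big|\ \lambda\binom{v-i}{t-i}\qquad(1\le i<t).
\label{eq:local}
\end{equation}
When $m=1$ we have $d_{t-1}=1$, so \eqref{eq:local} first matters at strength $3$.

The subject began with Nelder's question of how to process all pairs of records with few transfers into a small store~\cite{nelder}. For pairs, block sizes up to $4$ were settled in~\cite{tsccd95,wyz}, and Phillips~\cite{p20} found a design with $k=5$. Bean~\cite{bean} answered a question of Preece by finding a $\mathrm{tsccd}(26,6)$, and left open the spectrum for $k=6$ and existence for $k>6$. McSorley~\cite{mcsorley} studied circular designs. Chafee and Stevens constructed infinitely many circular designs for every $k$, suggested the study of higher strengths~\cite{cs1}, and treated double changes~\cite{cs2}.

For general $t$, Blackburn~\cite{blackburn} showed that single-change coverings with $(1+o(1))b^*$ blocks exist. The closest exact result is due to Glock, Parczyk, Rathke and Szab\'o~\cite{gprs}. Their determination of the maximum diameter of a simplicial complex settles, for large $v$, the case $k=t+1$, $m=\lambda=1$, both for linear designs and for straight circular designs. In that case \eqref{eq:local} always holds. We prove the following.

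\begin{theorem}\label{thm:main}
For fixed $t,k,m,\lambda$ and all sufficiently large $v$, a tight $m$-change covering design, linear or circular, exists if and only if the corresponding $b^*$ is an integer and \eqref{eq:local} holds.
\end{theorem}

\begin{theorem}\label{thm:straight}
Let $m=1$. For fixed $t,k,\lambda$ and all sufficiently large $v$, a straight circular tight design exists if and only if \eqref{eq:local} holds and $t\binom{k-1}{t-1}$ divides $\lambda\binom{v-1}{t-1}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:straight}]
Only the last condition remains to be shown necessary. An occurrence of $x$ in the cyclic word lies in $k$ blocks and $k-1$ consecutive intersections. By \eqref{eq:r}, it accounts for
\begin{equation}
k\kappa_1-(k-1)\sigma_1=t\binom{k-1}{t-1}=td_0
\label{eq:occ}
\end{equation}
runs of $t$-sets containing $x$. Sufficiency is Theorem~\ref{thm:general} below, applied to $w=\lambda K(V)$. For Theorem~\ref{thm:straight}, note that the last condition makes $\lambda\binom vt=\frac vt\lambda\binom{v-1}{t-1}$ a multiple of $d_0$.
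\end{proof}

We also treat orders at which no tight design exists. Take $\lambda=1$ and the linear value of $b^*$. Let $f(v)$ be the least length of an $m$-change sequence in which every $t$-set lies in a block.

\begin{theorem}\label{thm:cover}
Fix $t,k,m$, and let $v$ be sufficiently large.
\begin{enumerate}
\item[(a)] If \eqref{eq:local} holds, then $f(v)=b^*+O(1)$. Otherwise $f(v)=b^*+\Theta(v^j)$, where $j$ is the largest index at which it fails.
\item[(b)] Suppose that $d_i=1$ for $2\le i<t$, as happens when $t=2$, and when $t=3$ and $m=1$. Let $a$ be the least non-negative residue of $-\binom{v-1}{t-1}$ modulo $d_1$. Then
\[
f(v)=\Bigl\lceil b^*+\frac{av}{td_0}\Bigr\rceil ,
\]
unless $a=0$ and $0<d_0(\lceil b^*\rceil-b^*)<d_1$, in which case $f(v)=\lceil b^*\rceil+1$.
\end{enumerate}
\end{theorem}

For example, take $t=3$, $k=5$ and $m=\lambda=1$. For large $v$ a tight linear design exists exactly when $v\equiv4,5\pmod9$ and $v\not\equiv3\pmod4$. If $v\equiv12\pmod{36}$ then $b^*$ is an integer, but $\lceil v/9\rceil$ further blocks are needed.

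Section~\ref{sec:model} states the general result and the theorems that we quote. Section~\ref{sec:aux} gives the constructions, Section~\ref{sec:tight} assembles them, and Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}.

\section{A hypergraph formulation}
\label{sec:model}

A \emph{vector} is an integer-valued function $u$ on the $t$-subsets of $V$. The \emph{degree} of a set $S$ is $\deg_u(S)=\sum_{T\supseteq S}u(T)$, and $|u|=\deg_u(\emptyset)$. We identify a $t$-uniform hypergraph, or \emph{$t$-graph}, with its indicator vector, and a non-negative vector with a family of $t$-sets. Families may have repeated members.

A family of sets is \emph{$\theta$-sparse} if every set $S$ with $|S|<t$ lies in at most $\theta v^{t-|S|}$ members. If all members have at least $t-1$ elements, it is enough to check the sets $S$ of size $t-1$.

\begin{theorem}\label{thm:general}
Given $t,k,m,\lambda$, there is $\varepsilon>0$ such that the following holds for all large $v$. Let $w$ be a non-negative vector such that $\sum_{T\supset S}|w(T)-\lambda|\le\varepsilon v$ for every $(t-1)$-set $S$, and $d_i\mid\deg_w(S)$ whenever $1\le|S|=i<t$. Then $w$ is the run vector of
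\begin{enumerate}
\item[(a)] a linear $m$-change sequence, if $|w|\equiv\kappa_0\pmod{d_0}$;
\item[(b)] a circular $m$-change sequence, if $d_0$ divides $|w|$;
\item[(c)] a straight circular sequence, if $m=1$, $d_0$ divides $|w|$, and $td_0$ divides the degree of every element.
\end{enumerate}
\end{theorem}

We prove the three cases together. Let $\Lambda$ be the group of vectors in which every $i$-set has degree divisible by $d_i'$, for $0\le i<t$. Here $d_i'=d_i$, except that $d_1'=td_0$ in case (c). By \eqref{eq:r} and \eqref{eq:occ},
\begin{equation}
w-r(W)\in\Lambda\quad\text{for every sequence $W$ of the required kind.}
\label{eq:lattice}
\end{equation}

We use three known theorems. The first is a consequence of the existence of $F$-designs, which extends Keevash's theorem~\cite{keevash}.

\begin{theorem}[Glock, K\"uhn, Lo and Osthus~\cite{gklo}]\label{thm:gklo}
For every non-empty $t$-graph $F$ there is $q>t$ such that the complete $t$-graph $K_q^t$ is an edge-disjoint union of copies of $F$.
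\end{theorem}

The second is the refined omni-absorber theorem. Write $\delta(G)$ and $\Delta(G)$ for the least and greatest degree of a $(t-1)$-set. A $t$-graph is \emph{$K_q^t$-divisible} if $\binom{q-i}{t-i}$ divides the degree of every $i$-set, for $0\le i<t$.

\begin{theorem}[Delcourt and Postle~\cite{dp}]\label{thm:dp}
For $q>t$ there are $M,\gamma>0$ with the following property. Let $X\subseteq G$ be $t$-graphs on $V$ with $\delta(G)\ge(1-\gamma)v$ and $\Delta(X)\le v/M$. Then there are $A\subseteq G\setminus X$ and a family $\mathcal H$ of copies of $K_q^t$ in $X\cup A$ such that
\begin{enumerate}
\item[(i)] $\Delta(A)\le M\max\{\Delta(X),v^{1-1/t}\log v\}$;
\item[(ii)] every edge lies in at most $M$ members of $\mathcal H$; and
\item[(iii)] for every $K_q^t$-divisible $L\subseteq X$, the $t$-graph $L\cup A$ is an edge-disjoint union of members of $\mathcal H$.
\end{enumerate}
\end{theorem}

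The third is a special case of~\cite[Theorem~1.2]{egj}.

\begin{theorem}[Ehard, Glock and Joos]\label{thm:egj}
Fix $e\ge2$ and let $D\to\infty$. Let $\mathcal G$ be an $e$-uniform hypergraph with $D^{O(1)}$ edges, in which each vertex lies in at most $D$ edges and each pair of vertices in at most $D^{1/2}$. Suppose we are given $D^{O(1)}$ non-negative weight functions on its edges, each with total weight at least $D^{3/2}$ times its maximum. Then some matching of $\mathcal G$ carries a fraction $(1+o(1))/D$ of the total weight of each function.
\end{theorem}

The plan is to find a sequence $W$ for which $w-r(W)$ is a sum of short circular sequences taken from a sparse list fixed in advance. For each item on the list, $W$ will contain a switch that splices it in. Attaching a gadget to each member of $\mathcal H$ is the use of Theorem~\ref{thm:dp} proposed in~\cite{dp}. Switches that splice in cycles were built for $k=t+1$ in~\cite{gprs}, from which we also take the word ``straight''. Lemma~\ref{lem:switch} gives an algebraic switch for all parameters.

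\section{Auxiliary constructions}
\label{sec:aux}

\subsection{Embedding and joining}
\label{sec:embed}

A \emph{task} consists of some \emph{roots} in $V$, some new \emph{symbols}, and some sets of roots and symbols, called \emph{faces}. Its \emph{size} is the number of roots and symbols. The \emph{trace} of a face is its set of roots. A \emph{new edge} is a $t$-subset of a face that contains a symbol. To \emph{embed} the task is to replace its symbols by distinct elements of $V$ other than its roots.

A $t$-graph $H$ is \emph{$(\alpha,h)$-rich} if, for any collection of at most $2^h$ sets of size $t-1$, at least $\alpha v$ elements extend all of them to edges of $H$. The next lemma is a standard random greedy argument, as in~\cite{keevash,gklo}.

\begin{lemma}\label{lem:embed}
Given $h$ and $\alpha>0$, there is $M$ such that the following holds for fixed $0<\theta\le1/M$ and large $v$. Let $H$ be $(\alpha,h)$-rich, and consider tasks of size at most $h$ whose traces, one for each face, together form a $\theta$-sparse family. Then the tasks can be embedded so that their new edges are distinct edges of $H$, and both the faces and the new edges form $M\theta$-sparse families.
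\end{lemma}

\begin{proof}
Put $\mu=(1+2h/\alpha)^t\theta$. Embed the tasks in turn, one symbol at a time. Choose each image uniformly among the elements, not yet present in the task, for which every new edge thereby completed is an unused edge of $H$. Stop if, at the end of a task, some $S$ with $|S|<t$ lies in more than $2\mu v^{t-|S|}$ embedded faces.

Until then, each $(t-1)$-set lies in at most $2h\mu v$ edges of earlier tasks. If $M$ is large, each symbol therefore has at least $\alpha v-2^{h+1}h\mu v-h\ge\alpha v/2$ possible images. Given the earlier tasks, a face with trace $Y$ comes to contain $S$ with probability at most $(2h/(\alpha v))^{|S\setminus Y|}$. The sum of these bounds over all faces is at most
\[
\sum_{S'\subseteq S}\theta v^{t-|S'|}\Bigl(\frac{2h}{\alpha v}\Bigr)^{|S|-|S'|}\le\mu v^{t-|S|}.
\]
A task has at most $2^h$ faces, so by the Chernoff bound for adapted sequences $S$ causes a stop with probability $\exp(-\Omega(v))$. Hence with positive probability the process never stops, and the lemma follows.
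\end{proof}

Fix $p$ with $2k\le p<3k$ and $m\mid k+p$. Suppose that $W$ ends with the block $B$ and $W'$ begins with $B'$. To \emph{join} them, list the elements of $B$ and $B'$, and pass from $B$ to $B'$ along the straight sequence with word
\[
B\,z_1\cdots z_p\,B',
\]
where the $z_i$ are new symbols. This is a task with roots $B\cup B'$ whose faces are the blocks of the word. Each trace is a subset of $B$ or of $B'$.

Any $2k$ consecutive letters of the word are distinct, even if $B$ meets $B'$, and some block consists only of symbols. So the result is an $m$-change sequence, each new edge has one run, and old runs may be prolonged but are not merged. The run vector is thus $r(W)+r(W')$ plus the new edges. When $W$ and $W'$ are straight we list $B$ and $B'$ as in their words, and the result is straight. In the same way we can join the two ends of one sequence to make it circular.

\subsection{Approximate designs}

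The next proof uses the weight correction of~\cite{gklo} and samples paths by a random walk, as in~\cite{ggs}. For $k=t+1$ compare~\cite{gprs}.

\begin{lemma}\label{lem:approx}
There is $\beta>0$, depending only on $k$, such that the following holds for fixed $\eta>0$ and large $v$. If the complement of the $t$-graph $G$ is $\beta$-sparse, then there are straight sequences whose run vectors are edge-disjoint subgraphs of $G$, such that the uncovered edges of $G$ and the end blocks of the sequences form $\eta$-sparse families.
\end{lemma}

\begin{proof}
A \emph{clique} is a set all of whose $t$-subsets are in $G$. For $i\le j\le k+t$, every clique of size $i$ lies in $(1-O(\beta))\binom{v-i}{j-i}$ cliques of size $j$.

We first find weights $\omega(B)=\Theta(v^{t-k})$ on the $k$-cliques with $\sum_B\omega(B)K(B)=G$. Start with the constant weight $1/\binom{v-t}{k-t}$. This gives each edge $T$ a total $1-c_T$, where $c_T=O(\beta)$. The inclusion matrix of $t$-subsets against $k$-subsets of a $(k+t)$-set $Q$ is invertible~\cite{gottlieb}. Hence, for $T\subset Q$, the indicator of $T$ is a combination of the vectors $K(B)$, $B\subset Q$, with bounded real coefficients. For each $T$, add $c_T$ times the average of these combinations over the $(k+t)$-cliques $Q\supset T$. There are $\Theta(v^k)$ such cliques, and each $B$ is affected by $O(v^t)$ pairs $(Q,T)$. Its weight changes by $O(\beta v^{t-k})$, which suffices if $\beta$ is small.

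Fix a large $\ell$ and put $n=s+\ell m>2t+2$. Generate a word of length $n$ as follows. Choose a $k$-clique with probability proportional to $\omega$, and list it in random order. At each later step choose a $k$-clique containing the last $s$ letters, with probability proportional to $\omega$, and append its other $m$ elements in random order. By symmetry and induction, every block has the same distribution, as an ordered tuple, as the first. Every word has probability $O(v^{-n})$.

Let $e\ge\ell$ be the number of $t$-sets of positions that lie within a block. Each of them carries a uniformly random edge of $G$. The probability that the word has distinct letters and covers a given edge is therefore $e/|G|+O(v^{-t-1})$. The probability that it covers two given edges is $O(v^{-t-1})$.

Take $\lfloor v|G|/e\rfloor$ independent words, and discard those with a repeated letter. With high probability no two have the same set of letters, so their run vectors are the edges of an $e$-uniform hypergraph $\mathcal G$ with vertex set $G$. By Chernoff's bound, with high probability all its vertex degrees are $v\pm v^{2/3}$ and all its pair degrees are at most $v^{1/2}$.

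For each $(t-1)$-set $S$ give a word two weights: the number of its edges containing $S$, and the number of its end blocks containing $S$. The first has total $(1+o(1))v\deg_G(S)$. A given block contains $S$ with probability $\Theta(v^{1-t})$, so with high probability the second has total $\Theta(v^2/e)$, with constants independent of $\ell$. Apply Theorem~\ref{thm:egj} with $D=v+v^{2/3}$. The matching leaves $o(v)$ edges through each $S$ uncovered, and has $O(v/\ell)$ end blocks through $S$. This is at most $\eta v$ if $\ell$ is large.
\end{proof}

\subsection{Units and switches}

Let $C$ be the straight circular sequence with $10k$ blocks whose cyclic word has distinct letters. In cases (a) and (b), choose two consecutive blocks of $C$, with intersection $U$. Form $C^+$ by inserting between them a block consisting of $U$ and $m$ new elements. In case (c), let $C^+$ be defined like $C$ but with $10k+1$ blocks.

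Let $F_1$ consist of two copies of $C$ on disjoint sets, and let $F_2$ consist of $C$ and $C^+$ on disjoint sets. A \emph{unit} is a copy of $F_1$ or $F_2$. Every $t$-subset of a block of a unit has exactly one run, so we may also regard a unit as a $t$-graph.

\begin{lemma}\label{lem:gcd}
For $0\le i<t$, the greatest common divisor of the degrees of the $i$-sets in $F_1$ and $F_2$ is $d_i'$.
\end{lemma}

\begin{proof}
Units lie in $\Lambda$, by \eqref{eq:r} and \eqref{eq:occ}. For $i=0$ we have $|F_2|-|F_1|=d_0$. Let $i\ge1$. In cases (a) and (b), an $i$-subset of the inserted block that contains a new element has degree $\kappa_i$. If $s\ge t$, the insertion also raises the degree of an $i$-subset of $U$ by $\kappa_i-\sigma_i$. In case (c) each element has degree $td_0$. For $2\le i<t$ there are $i$-sets lying in exactly one block and in exactly two, with degrees $\kappa_i$ and $2\kappa_i-\sigma_i$.
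\end{proof}

We shall twice use the polynomial orthogonal arrays of Bush~\cite{bush}. Let $Y$ be a set, and let $\mathbb K$ be a product of finite fields, each of order at least $|Y|$. Choose $\xi_y\in\mathbb K$, for $y\in Y$, with invertible pairwise differences. For each polynomial $g$ over $\mathbb K$ of degree less than $t$, define
\[
\phi_g:Y\to Y\times\mathbb K,\qquad \phi_g(y)=(y,g(\xi_y)).
\]
Identify $(y,0)$ with $y$, and treat the other pairs as new symbols. By interpolation, for every $t$-set $T\subseteq Y$,
\begin{equation}
\text{each set }\{(y,c_y):y\in T\}\text{ equals }\phi_g(T)\text{ for exactly one }g.
\label{eq:oa}
\end{equation}
In particular, $\phi_g(T)$ contains a new symbol when $g\ne0$.

\begin{lemma}\label{lem:switch}
Let $F$ be a unit in $V$. There is a task of bounded size, whose roots are the elements of $F$ and whose faces are the blocks of straight sequences $W_1,\dots,W_l$, with the following properties.
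\begin{enumerate}
\item[(i)] Every trace lies in a block of $F$, and $\sum_j r(W_j)$ is the $t$-graph of new edges.
\item[(ii)] There are $m$-change sequences $W_j'$, with the same first and last blocks as $W_j$, such that $\sum_j r(W_j')=\sum_j r(W_j)+F$.
\end{enumerate}
In case (c), each $W_j'$ is straight and has the same first $k$ and last $k$ letters as $W_j$.
\end{lemma}

\begin{proof}
Put $n=2k+p$. The first circular sequence $C_1$ of $F$ contains a straight stretch whose word $y_1\cdots y_n$ has distinct letters. Take $Y=\{y_1,\dots,y_n\}$ and a field $\mathbb K$ of order $2^n$. For every polynomial $g$ of degree less than $t$, define straight sequences by the words
\begin{align*}
P_g&=\phi_g(y_1)\cdots\phi_g(y_k)\,\phi_g(y_{k+1})\cdots\phi_g(y_n),\\
P_g'&=\phi_g(y_1)\cdots\phi_g(y_k)\,\phi_{g+1}(y_{k+1})\cdots\phi_{g+1}(y_n).
\end{align*}
Thus $P_0$ is the given stretch, and $P_g'$ has the first block of $P_g$ and the last block of $P_{g+1}$. Adding $1$ in a fixed set of positions preserves \eqref{eq:oa}, so
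\begin{equation}
\sum_g r(P_g')=\sum_g r(P_g).
\label{eq:trade}
\end{equation}
Define $Q_g$ and $Q_g'$ in the same way from the second circular sequence $C_2$, with different symbols.

Since $\mathbb K$ has characteristic $2$, the polynomials fall into pairs $\{g,g+1\}$. For each pair other than $\{0,1\}$, take the sequences with words
\begin{align*}
W&=P_g\,J_1\,Q_g\,J_2\,P_{g+1}\,J_3\,Q_{g+1},\\
W'&=P_g'\,J_3\,Q_{g+1}'\,J_2\,P_{g+1}'\,J_1\,Q_g',
\end{align*}
where each $J_i$ is a string of $p$ further symbols, private to this pair. These sequences have the same end blocks, and each $J_i$ joins the same two listed blocks in both. So $r(W')-r(W)$ is the sum of the run vectors of the four primed sequences, minus that of the four unprimed ones.

For the pair $\{0,1\}$, take $W=P_1$. Let $W'$ follow $P_1'$ to the last block of $P_0$, continue round $C_1$ to the first block of $P_0$, and then follow $P_0'$. It has the same end blocks as $P_1$, and \eqref{eq:r} gives
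\[
r(W')-r(W)=r(C_1)+r(P_0')+r(P_1')-r(P_0)-r(P_1).
\]
Do the same with $Q_1$ and $C_2$. Adding all these differences and using \eqref{eq:trade} proves (ii). The statement about case (c) is clear from the words.

The sequences $W$ are made from the $P_g$ and $Q_g$ with $g\ne0$, each used once, by joins on private symbols. So (i) follows from \eqref{eq:oa} and Section~\ref{sec:embed}.
\end{proof}

We call this task a \emph{switch} for $F$. Suppose its sequences $W_j$ occur as disjoint intervals of a longer sequence. Replacing each by $W_j'$, which we call \emph{throwing} the switch, gives a sequence of the same kind and adds $F$ to the run vector.

\subsection{Correcting the degrees}

Fix $q$ such that $K_q^t$ is an edge-disjoint union of copies of $F_1$, by Theorem~\ref{thm:gklo}. Fix a common multiple $N$ of the numbers $d_i'$ and $\binom{q-i}{t-i}$, $0\le i<t$. Replacing $N$ by a power, we may assume that it is the order of a product of fields, each with at least as many elements as $F_2$. Write $u\sim u'$ if every set of size less than $t$ has congruent degrees modulo $N$ in $u$ and $u'$.

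A $t$-graph in $\Lambda$ need not be $K_q^t$-divisible. We repair this with the octahedra of Graver and Jurkat~\cite{gj}, in the spirit of the degree shifters of~\cite{gklo}. An \emph{$i$-octahedron} is a list of $i$ disjoint pairs $x_l<y_l$ in $V$. It is \emph{short} if $y_l-x_l<2t$ for all $l$. Its \emph{transversals} are the $2^i$ sets with one element from each pair. We identify it with the function on $i$-sets that is $(-1)^c$ on a transversal containing $c$ of the $x_l$, and zero elsewhere.

A function on $i$-sets is \emph{null} if it sums to zero over the $i$-sets containing any given smaller set. Octahedra are null.

\begin{lemma}\label{lem:oct}
For $0\le i<t$, every null function $u$ on the $i$-subsets of $V$, with values in an abelian group $\Gamma$, is a combination of short $i$-octahedra with coefficients in $\Gamma$.
\end{lemma}

\begin{proof}
Order the sets $Y$ by $\sum_{y\in Y}2^y$, and let $Y=\{y_1<\dots<y_i\}$ be the largest with $u(Y)\ne0$. For $1\le l\le i$, put $u_l(T)=u(T\cup\{y_{l+1},\dots,y_i\})$ for $l$-sets $T$ avoiding $y_{l+1},\dots,y_i$. This function is null, and by the choice of $Y$ it is supported on subsets of $\{1,\dots,y_l\}$. By inclusion and exclusion, its sum over the sets disjoint from $\{y_1,\dots,y_l\}$ is $(-1)^lu(Y)\ne0$. Hence $y_l\ge2l$.

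For $l=1,\dots,i$ we may therefore let $x_l$ be the largest element below $y_l$ other than $x_1,y_1,\dots,x_{l-1},y_{l-1}$. These pairs form a short octahedron whose largest transversal is $Y$. Subtract $u(Y)$ times this octahedron and repeat.
\end{proof}

Let $F$ be a $t$-graph, $S_0$ a list of $i$ of its elements, and $O$ an $i$-octahedron. A \emph{bundle} of type $(F,S_0,O)$ consists of $2^i$ copies of $F$ in $V$. The $l$th element of $S_0$ is placed on either member of the $l$th pair of $O$, in all possible ways. The other elements of $F$ are placed outside $O$, identically in all the copies.

\begin{lemma}\label{lem:bundle}
Let $\mathcal F$ be a finite set of $t$-graphs and let $0\le j<t$. Choose one bundle of each type $(F,S_0,O)$ with $F\in\mathcal F$, $|S_0|\le j$ and $O$ short. Let $g_i$ be the greatest common divisor of $N$ and the degrees of the $i$-sets in members of $\mathcal F$. Suppose that $g_i\mid\deg_u(S)$ whenever $|S|=i\le j$. Then some combination $u'$ of the chosen copies, with coefficients in $\{0,\dots,N-1\}$, satisfies $\deg_{u'}(S)\equiv\deg_u(S)\pmod N$ whenever $|S|\le j$.
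\end{lemma}

\begin{proof}
Add the copies in a bundle with $|S_0|=i$, using the signs of the transversals. A set of size at most $i$ that is not a transversal misses some pair of $O$. Exchanging the members of that pair fixes the set and negates the sum, so the set has degree zero. Thus the signed sum has degree zero on sets of size less than $i$, and its degree function on $i$-sets is $\deg_F(S_0)\,O$.

For $i=0,\dots,j$ in turn we subtract signed sums from $u$ to make the degrees of all $i$-sets divisible by $N$. This preserves the hypothesis on $u$. Suppose the smaller sets have been dealt with. For $|S'|<i$,
\[
\sum_{S\supset S',\,|S|=i}\deg_u(S)=\binom{t-|S'|}{i-|S'|}\deg_u(S')\equiv0\pmod N.
\]
So the degree function on $i$-sets is null, with values in $g_i\mathbb Z/N\mathbb Z$. This group is generated by the numbers $\deg_F(S_0)$ with $|S_0|=i$. By Lemma~\ref{lem:oct}, an integer combination of signed sums cancels the function, and it does not affect smaller sets. Finally, reduce all coefficients modulo $N$.
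\end{proof}

A set $S$ lies in a transversal of $O(v^{t-1-|S|})$ short octahedra with fewer than $t$ pairs. Hence, for fixed $\mathcal F$,
\begin{equation}
\text{the transversals of all the bundles form an $O(1/v)$-sparse family.}
\label{eq:sparse}
\end{equation}

\begin{lemma}\label{lem:correct}
There is $h$, depending only on $k$, such that the following holds for fixed $\theta>0$ and large $v$. Every $(1/2,h)$-rich $t$-graph contains a family $\mathcal D$ of edge-disjoint units, with $\theta$-sparse union, such that every $u\in\Lambda$ satisfies $u\sim\sum_{F\in\mathcal D'}F$ for some $\mathcal D'\subseteq\mathcal D$.
\end{lemma}

\begin{proof}
Let $F$ be a unit on a set $Y$, and take $\mathbb K$ of order $N$. Call the family of units $\phi_g(F)$, $g\ne0$, a \emph{negative} of $F$. By \eqref{eq:oa} they are edge-disjoint, and none of their edges lies in $Y$. In $\sum_g\phi_g(F)$, every $i$-set has degree divisible by $N^{t-i}$. So the sum of a negative is $\sim-F$.

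Let $\mathcal F=\{F_1,F_2\}$ and $j=t-1$. Make one task for each type $(F,S_0,O)$ in Lemma~\ref{lem:bundle}. Its roots are the elements of $O$, and the other elements of the bundle are symbols. Give each copy in the bundle $N-1$ negatives, each on its own further symbols. The faces are the blocks of the units in these negatives, and the new edges are exactly the edges of those units. Let $h$ bound the sizes of the tasks.

Every trace lies in a transversal. By \eqref{eq:sparse} and Lemma~\ref{lem:embed}, the tasks can be embedded with $\theta$-sparse new edges. Let $\mathcal D$ consist of all units in the negatives.

Given $u\in\Lambda$, Lemmas~\ref{lem:gcd} and~\ref{lem:bundle} give $-u\sim\sum c_FF$, summed over the copies in the bundles, with $0\le c_F<N$. Form $\mathcal D'$ from $c_F$ of the negatives of each $F$.
\end{proof}

\section{Tight designs}
\label{sec:tight}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
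Take $h$ as in Lemma~\ref{lem:correct}, increased to bound the sizes of switches and joins. Choose $\rho>0$ small in terms of $k$, and put $\alpha=\rho^{2^h}/2$. Then choose $\varepsilon$ small in terms of $k$, $\lambda$ and $\rho$. Constants in $O(\rho)$ depend only on $k$, while those in $O(\varepsilon)$ may also depend on $\lambda$ and $\rho$. Every $t$-graph below whose complement is $O(\rho)$-sparse is $(3/4,h)$-rich.

Let $G=\{T:w(T)\ge\lambda\}$. Its complement is $\varepsilon$-sparse, and $w=\lambda G+E$, where $E$ is non-negative and $\lambda\varepsilon$-sparse.

\medskip\noindent\emph{Step 1: the list of units.}
Put each edge of $G$ into a reserve $R$ independently with probability $\rho$. By Chernoff's bound, we may fix an outcome in which $R$ is $2\rho$-sparse and $(\alpha,h)$-rich. Apply Lemma~\ref{lem:correct} to $G-R$ with $\theta=\rho$, and put $X=R+\sum_{F\in\mathcal D}F$. Theorem~\ref{thm:dp} gives $A$ and $\mathcal H$, with $X+A$ being $O(\rho)$-sparse.

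Decompose each member of $\mathcal H$ into units. Let $\mathcal U$ be the family of all these units together with those of $\mathcal D$. Each edge of $X+A$ lies in boundedly many members of $\mathcal U$, and every $t$-subset of a block of a member is such an edge. So the blocks of the members of $\mathcal U$ form an $O(\rho)$-sparse family. Taking $L=\emptyset$ in Theorem~\ref{thm:dp} shows that $A$ is a sum of units, so $A\in\Lambda$.

\medskip\noindent\emph{Step 2: the switches.}
By Lemmas~\ref{lem:switch} and~\ref{lem:embed}, we can embed in $G-X-A$ one switch for each member of $\mathcal U$. The faces and new edges are $O(\rho)$-sparse. Put all the sequences of all the switches in some order. Each end block is used in at most one join, so Lemma~\ref{lem:embed} lets us join them using edges of $G-X-A$ that are still unused. This gives one straight sequence $W_0$, and $r(W_0)$ is an $O(\rho)$-sparse subgraph of $G-X-A$.

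\medskip\noindent\emph{Step 3: the remaining edges.}
Let $G'=G-X-A-r(W_0)$. Apply Lemma~\ref{lem:approx} with $\eta=\varepsilon$ to $G'$, and to each of $\lambda-1$ copies of $G$. We obtain a family $\mathcal P$ of straight sequences with
\[
G'+(\lambda-1)G+E=\sum_{P\in\mathcal P}r(P)+E',
\]
where $E'\ge0$, and both $E'$ and the end blocks of $\mathcal P$ are $O(\varepsilon)$-sparse.

For each member $T$ of $E'$, counted with multiplicity, make a task with roots $T$ and one face, consisting of $T$ and $k-t$ symbols. Embed these tasks in $R$, and regard each face as a straight sequence with one block. The faces and new edges are $O(\varepsilon)$-sparse, so the unused part of $R$ is $(\alpha/2,h)$-rich.

Use this part of $R$, and Lemma~\ref{lem:embed} once more, to join $W_0$, the members of $\mathcal P$ and the one-block sequences into a single straight sequence $W$. Make it circular in cases (b) and (c). If $R'$ is the part of $R$ used in this step, then
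\[
w-r(W)=A+(X-R').
\]

\medskip\noindent\emph{Step 4: absorption.}
By \eqref{eq:lattice} and Step~1, $X-R'\in\Lambda$. Lemma~\ref{lem:correct} gives $\mathcal D'\subseteq\mathcal D$ with
\[
L=X-R'-\sum_{F\in\mathcal D'}F\sim0.
\]
The units of $\mathcal D$ are edge-disjoint and avoid $R$, so $L$ is a subgraph of $X$. It is $K_q^t$-divisible by the choice of $N$. Hence $L+A$ is an edge-disjoint union of members of $\mathcal H$, and
\[
w-r(W)=L+A+\sum_{F\in\mathcal D'}F
\]
is the sum of a subfamily of $\mathcal U$. Throw the switches of this subfamily. They occupy disjoint intervals of $W$, so the result is a sequence of the required kind with run vector $w$.
\end{proof}

\section{Shortest coverings}
\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A covering with $b$ blocks has run vector $K(V)+E$ with $E\ge0$. By \eqref{eq:r},
\begin{equation}
|E|=d_0(b-b^*),\qquad
\deg_E(S)\equiv-\binom{v-i}{t-i}\pmod{d_i}\quad(1\le|S|=i<t).
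\label{eq:excess}
\end{equation}
Conversely, if $b$ is an integer and an $\varepsilon$-sparse $E\ge0$ satisfies \eqref{eq:excess}, then Theorem~\ref{thm:general}(a) gives a covering with $b$ blocks.

(a) If \eqref{eq:local} fails at $j$, then every $j$-set has positive degree in $E$, so $|E|\ge\binom vj/\binom tj$. This is the lower bound.

For the upper bound, put $j=0$ if \eqref{eq:local} holds. Choose $v'\equiv v\pmod{t!N}$ with $t\le v'<t+t!N$, so that $\binom{v'-i}{t-i}\equiv\binom{v-i}{t-i}\pmod N$ for $0\le i<t$. We apply Lemma~\ref{lem:bundle} to $\mathcal F=\{K_k^t,K_{v'}^t\}$ and $u=K(B)-K(V)$, where $B$ is any $k$-set. To place the bundles, treat each as a task whose faces are the element sets of its copies, and use \eqref{eq:sparse} and Lemma~\ref{lem:embed} with $H=K(V)$ and small $\theta$.

There are $O(v^j)$ bundles. So the resulting combination $E$ is non-negative and $\varepsilon$-sparse, with $|E|=O(v^j)$. For $i\le j$, the degrees of $i$-sets in $E$ and $u$ agree modulo $d_i$. For $j<i<t$ both are divisible by $d_i$, by the choice of $j$ and $v'$. Thus \eqref{eq:excess} holds with an integer $b=b^*+O(v^j)$.

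(b) Every element has degree at least $a$ in $E$, so $|E|\ge av/t$. If $a=0$ and $E\ne0$, then some element has degree at least $d_1$, so $|E|\ge d_1$. This gives the lower bound.

Let $b$ be the claimed value, and let $e$ be the integer $d_0(b-b^*)$. Both $t\kappa_0=k\kappa_1$ and $t\sigma_0=s\sigma_1$ are multiples of $d_1$, so
\[
te\equiv-t\binom vt=-v\binom{v-1}{t-1}\equiv av\pmod{d_1}.
\]
Hence $c=(te-av)/d_1$ is a non-negative integer, and it is bounded. If $e=0$, take $E=0$. Otherwise assign degree $a+d_1$ to $c$ elements and degree $a$ to the rest. No degree exceeds $e$: for $a>0$ we have $e\ge v/t$, and for $a=0$ the choice of $b$ gives $e\ge d_1$, since $d_0\ge\kappa_1\ge d_1$.

Write a list of length $te$ in which each element fills as many consecutive positions as its assigned degree. Each residue class of positions modulo $e$ holds $t$ distinct elements. These $e$ sets form a vector $E$ that satisfies \eqref{eq:excess}. It is $\varepsilon$-sparse because its element degrees are bounded.
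\end{proof}

A word over $V$ is an \emph{$l$-radius sequence}~\cite{jl} if every two letters occur somewhere within distance $l$. For fixed $l$, the least length was known up to an error $O(v^{1+\gamma})$ for each $\gamma>0$~\cite{jlt}, and exactly in special cases~\cite{blr}.

\begin{corollary}
For fixed $l\ge2$ and all sufficiently large $v$, a shortest cyclic $l$-radius sequence has length $v\lceil(v-1)/(2l)\rceil$. The least length of a linear one is at least this number and exceeds it by at most $l$.
\end{corollary}

\begin{proof}
Every letter must occur at least $c=\lceil(v-1)/(2l)\rceil$ times. Put $a=2lc-(v-1)$. Since $av$ is even, there is an $a$-regular graph $E$ on $V$. Apply Theorem~\ref{thm:general}(c) to $K(V)+E$ with $t=2$ and $k=l+1$, so that $d_0=l$. This gives a cyclic word of length $vc$. Repeating its first $l$ letters gives a linear one.
\end{proof}

\section{Concluding remarks}
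\label{sec:remarks}

We have not estimated how large $v$ must be. In particular, the proofs do not decide the cases $\mathrm{tsccd}(21,6)$ and $\mathrm{tsccd}(25,6)$ left in~\cite{bean}. For $t\ge3$, we do not know how fast the least order of a tight single-change design grows with $k$. For $t\ge4$, the exact length of a shortest single-change covering remains open in general at the orders that admit no tight design.

\end{document}
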